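\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hol}{\operatorname{Holant}^*}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tp}[1]{^{\otimes #1}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sharpP}{\#\mathrm{P}}

\title{A Short Proof of the Real Holant* Dichotomy on Domain Size 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Holant problem asks for the value of a tensor network built from a given set of
constraint functions. In $\Hol$ problems every unary function is allowed as well.
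Cai and Ihm classified $\Hol_3(\cF)$ for sets $\cF$ of real symmetric functions on a
domain of size $3$. We give a short proof of this dichotomy from the Boolean $\Hol$
dichotomy and elementary algebra. We do not use the earlier classification of a single
ternary function on domain size $3$. The proof also shows that the original statement
omits a tractable class. We exhibit four integer-valued functions that together are
tractable and lie in none of the five listed classes, and we prove the dichotomy with a
sixth class added.
\end{abstract}

\section{Introduction}

In a Holant problem the edges of a graph are variables, the vertices carry constraint
functions, and one sums the product of the constraints over all assignments. Counting
matchings, counting edge colorings and counting CSP all have this form. A dichotomy
theorem sorts a family of such problems into those computable in polynomial time and
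those that are $\sharpP$-hard. For the family $\Hol$, where unary functions are free,
Cai, Lu and Xia~\cite{CLX11} proved a dichotomy for symmetric functions on the Boolean
domain.

Domain size $3$ has required much longer arguments. Cai, Lu and Xia~\cite{CLX13}
classified a single symmetric ternary function, and Liu, Fan and Cai~\cite{LFC} worked
out the real-valued form of that result. Starting from these two theorems, Cai and
Ihm~\cite{CI25} treated arbitrary sets of real symmetric functions. They classify pairs of
functions of arities $(3,2)$ and $(3,3)$ type by type, then linear spaces of ternary
functions, then higher arities by induction, and finally sets. Their later dichotomy for
complex-valued functions~\cite{CI26} also builds on~\cite{CLX13}. It refines the ternary
types into nine and uses the spin representation. Li~\cite{Li} recently classified one
real ternary function on domain size $4$ by means of algebraic groups.

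In this paper we prove the real dichotomy on domain size $3$ directly from the Boolean
one. We classify the planes in $\R^3$ to which the problem can be restricted, and read off
the functions afterwards. If such a plane carries a nondegenerate function of arity at
least $3$, the Boolean dichotomy marks two lines in it, and every realizable matrix must
respect the marked lines. Projecting one plane onto another then shows that two such
planes are orthogonal or meet in a marked line. This one fact replaces the
classifications of pairs. Together with a linear family of planes, it also determines a
single function of any arity, which replaces~\cite{CLX13} and the induction.

Several ingredients come from earlier work. Restricting to a plane by an interpolated
matrix of rank $2$, and separating one domain element from the others, are methods
of~\cite{CLX13,LFC}. The plane of a function, and the action of binary functions on tensor
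decompositions, are the geometric ideas of~\cite{CI25}. The closest precedent for
Section~\ref{sec:single} is~\cite{Li}, which studies the invertible matrices obtained by
attaching a unary function to a ternary one, and gets their existence from the theorem of
Hesse and Gordan--Noether~\cite{GN}. We prove the small case of that theorem that we need.
Our algorithm is the usual propagation for product-type constraints~\cite{DGJ}.

The statement in~\cite{CI25} needs a correction. Consider
\begin{equation}\label{eq:example}
\begin{gathered}
F_0=(1,i,0)\tp3+(1,-i,0)\tp3,\qquad G_0=e_2\tp3+e_3\tp3,\\
M=\begin{pmatrix}1&0&1\\0&0&0\\1&0&0\end{pmatrix},\qquad
N=\begin{pmatrix}1&0&0\\0&1&0\\0&0&2\end{pmatrix}.
\end{gathered}
\end{equation}
The problem $\Hol_3(F_0,G_0,M,N)$ is computable in polynomial time, but this set is in
none of the five tractable classes of~\cite[Theorem~3.1]{CI25}
(Proposition~\ref{prop:example}). So that theorem cannot hold as printed unless
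$\sharpP\subseteq\mathrm{FP}$. We keep the five classes unchanged and add one explicit
class $\mathscr X$. For every set outside $\mathscr X$, our theorem says exactly what
theirs does. We have not checked how $\mathscr X$ appears in the complex criterion
of~\cite{CI26}, and we do not claim that its algorithm is new.

\section{Preliminaries}

\subsection{Definitions}

Identify the three domain elements with the standard basis $e_1,e_2,e_3$ of $V=\R^3$.
A \emph{signature} of arity $n$ is a tensor in $V\tp n$. Thus unary signatures are vectors
and binary signatures are matrices. A \emph{grid} over $\cF$ is a graph in which each
vertex $v$ carries a signature $F_v\in\cF$ of arity $\deg v$. Its value is
\[
\sum_{\sigma:E\to\{1,2,3\}}\ \prod_v F_v(\sigma|_{E(v)}).
\]
The problem $\Hol_3(\cF)$ is to evaluate grids over $\cF$ and the unary signatures.
Its analogue on a two-element domain is $\Hol_2$. A \emph{gadget} is a grid with dangling
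edges. It defines a signature, which can be used at no cost in complexity.

All numbers are algebraic, and $\R$ and $\C$ denote the real and complex algebraic
numbers. A problem is specified by fixing a finite subset of $\cF$ and a number field for
the unary signatures. Polynomial time is asserted for every such choice, and hardness for
some choice. Real and complex unary signatures give the same
complexity~\cite[Lemma~9]{LFC}. Indeed, replacing each unary $x+iy$ by $x+ty$ turns the
value into a polynomial in $t$, which can be interpolated from integer values of $t$.

\subsection{Holographic Transformation}

For a matrix $T$, let $T\cF$ consist of the signatures $T\tp nF$, where $F\in\cF$ and $n$
is the arity of $F$. If $T$ is orthogonal, applying it at every vertex preserves the value
of a grid, since $T\tr T=I$ on every edge~\cite{Val}. We may therefore work in any
orthonormal basis.

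\subsection{Notation}

We write $\ip xy=x\tr y$, also for complex vectors, and $x\parallel y$ for proportional
nonzero vectors. We write $\cF_2$ and $\cF_{\ge3}$ for the members of $\cF$ of arity $2$
and of arity at least $3$.

Planes pass through the origin, $P_{ij}$ is the plane spanned by $e_i$ and $e_j$, and
$\pi_P$ is the orthogonal projection onto $P$. Two planes are \emph{orthogonal} if their
normals are. Equivalently, each contains the normal of the other and projects onto a line
in it. Two planes are \emph{oblique} if they are neither equal nor orthogonal. A matrix $B$
\emph{collapses} $P$ if $\dim BP\le1$. A matrix is \emph{monomial} if it has at most one
nonzero entry in each row and each column.

The \emph{restriction} of a signature $F$ of arity $n$ to $P$ is $F|_P=\pi_P\tp nF$. In an
orthonormal basis of $P$ it is a Boolean signature. We say that $F$ is \emph{supported}
on $P$ if $F=F|_P$.

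Now let $F$ be symmetric. Attaching unary signatures $u_1,\dots,u_k$ to $F$ gives the
\emph{slice} $F(u_1,\dots,u_k)$, which is multilinear and symmetric in the $u_j$. The
\emph{span} $S(F)$ is the orthogonal complement of the kernel of $u\mapsto F(u)$. It is
the smallest subspace $S$ with $F\in S\tp n$. We call $F$ \emph{degenerate} if
$\dim S(F)\le1$, that is, if $F=c\,w\tp n$. We call $F$ \emph{solid} if $S(F)=V$, that is,
if $u\mapsto F(u)$ is injective. An arbitrary matrix is degenerate if its rank is at
most $1$.

We call $F$ \emph{diagonal} if $F=\sum_jc_je_j\tp n$. It \emph{splits along} a unit
vector $\nu$ if
\[
F(\nu)=\lambda\nu\tp{(n-1)},\qquad\text{or equivalently}\qquad
F=F|_{\nu^\perp}+\lambda\nu\tp n,
\]
for some $\lambda$. A symmetric matrix splits along $\nu$ exactly when it maps $\nu^\perp$
into itself. A \emph{swap along} $\nu$ is a matrix $\nu r\tr+r\nu\tr$ with $r\perp\nu$.

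\subsection{The Known Dichotomy Theorem}

\begin{definition}\label{def:cross}
A \emph{cross} in a plane $P$ is a pair of lines $\{\C a,\C b\}$, written $\{a,b\}$, such
that for some orthonormal basis $p,q$ of $P$ either $(a,b)=(p,q)$ or
$(a,b)=(p+iq,p-iq)$. We call these crosses \emph{real} and \emph{isotropic}, respectively.

A signature on $P$ of arity $n\ge3$ \emph{fits} the cross if it equals
$\alpha a\tp n+\beta b\tp n$ for some $\alpha,\beta\in\C$. A nondegenerate matrix on $P$
\emph{fits} the cross if it permutes the two lines. A set of signatures on $P$ is
\emph{tractable} if its nondegenerate members are all binary or all fit one cross.
\end{definition}

For both kinds of cross, the Gram matrix of $a,b$ is monomial. We also need uniqueness.
Let $H=\alpha a\tp n+\beta b\tp n$, where $a,b$ are any two independent vectors,
$\alpha\beta\ne0$ and $n\ge3$. The degenerate slices $H(u)$ with $u\in\C^3$ are exactly the
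multiples of $a\tp{(n-1)}$ and of $b\tp{(n-1)}$. Hence $H$ determines the pair
$\{\C a,\C b\}$.

\begin{theorem}[\cite{CLX11}; see {\cite[Theorem 2.12]{CC}}]\label{thm:boolean}
Let $\cG$ be a set of real symmetric Boolean signatures. If $\cG$ is tractable in the sense
of Definition~\ref{def:cross}, then $\Hol_2(\cG)$ is computable in polynomial time.
Otherwise it is $\sharpP$-hard.
\end{theorem}

The cited statement lists a signature by Hamming weight as $[x_0,\dots,x_n]$. When some
nondegenerate member has arity at least $3$, it has two polynomial-time cases.
\begin{itemize}
\item For some $(s,t)\ne(0,0)$, each nondegenerate member satisfies
$sx_k+tx_{k+1}=sx_{k+2}$ for all $k$, or is a multiple of $[2s,t,-2s]$. The member of arity
at least $3$ imposes a nonzero real linear condition on $(s,t)$, so we may take $s,t$ real.
This case then says that all nondegenerate members fit the real cross
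$sX^2+tXY-sY^2=0$.
\item Each nondegenerate member satisfies $x_{k+2}=-x_k$ for all $k$, or is a multiple of
$[1,0,1]$. This says that they all fit the isotropic cross.
\end{itemize}

\section{Statement of the Dichotomy Theorem}

\begin{theorem}\label{thm:main}
Let $\cF$ be a set of nondegenerate, real, symmetric signatures on domain size $3$.
Suppose that for some real orthogonal $T$ the set $\cG=T\cF$ is in one of the classes below.
Then $\Hol_3(\cF)$ is computable in polynomial time. Otherwise it is $\sharpP$-hard.
\begin{enumerate}
\item[$\mathscr A$.] $\cG_{\ge3}$ is empty.

\item[$\mathscr B$.] The members of $\cG_{\ge3}$ are diagonal, and those of $\cG_2$ are
monomial.

\item[$\mathscr C$.]
(a) The members of $\cG_{\ge3}$ are supported on $P_{12}$.\\
(b) Each member of $\cG_2$ splits along $e_3$ or collapses $P_{12}$.\\
(c) $\cG|_{P_{12}}$ is tractable.

\item[$\mathscr D$.]
(a) The members of $\cG_{\ge3}$ split along $e_3$.\\
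(b) Each member of $\cG_2$ splits along $e_3$ or is a swap along $e_3$.\\
(c) $\cG|_{P_{12}}$ is tractable.

\item[$\mathscr E$.] Let $\cG_P$ be the set of members supported on $P$, and let
$\mathcal R$ be the set of members supported on no coordinate plane.\\
(a) Each member of $\mathcal R$ is a multiple of a signed permutation matrix. Let $\Gamma$
be the group generated by the signed permutation matrices that arise in this way.\\
(b) $\Gamma|_P\cup\cG_P$ is tractable for each coordinate plane $P$.\\
(c) $(\Gamma\cG)|_P$ is tractable for each coordinate plane $P$, where
$\Gamma\cG=\bigcup_{g\in\Gamma}g\cG$.

\item[$\mathscr X$.]
(a) Each member of $\cG_{\ge3}$ is supported on $P_{12}$, or is diagonal and supported on
$P_{23}$.\\
(b) Each member of $\cG_2$ is diagonal, or is supported on $P_{12}$ or $P_{13}$, or is
monomial and supported on $P_{23}$.\\
(c) $\cG|_{P_{12}}$ is tractable.
\end{enumerate}
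\end{theorem}

Classes $\mathscr A$--$\mathscr E$ are those of~\cite{CI25}. There, splitting along $e_3$ is
written $\mathsf{BG}|\mathsf R$, a swap along $e_3$ is a $\mathsf{Swap}_{\mathsf{BG};\mathsf R}$
signature, and the symmetric matrices that collapse $P_{12}$ are the symmetric members of a
set $\mathcal D$. The signatures allowed in $\mathscr B$ are the symmetric members of their
set $\mathcal E$. The only asymmetric nondegenerate signatures that can occur in
$\mathscr E$(b) are quarter turns. These fit every cross, in agreement with the discussion
in~\cite[Section~3]{CI25}.

\begin{proposition}\label{prop:example}
The set $\{F_0,G_0,M,N\}$ of \eqref{eq:example} is in $\mathscr X$. No real orthogonal
transformation puts it in any of $\mathscr A,\dots,\mathscr E$.
\end{proposition}

\begin{proof}
Conditions $\mathscr X$(a) and $\mathscr X$(b) are clear. The nondegenerate restrictions
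to $P_{12}$ are $F_0$ and the identity, and both fit the isotropic cross.

Class $\mathscr A$ is excluded because $F_0$ is ternary, and $\mathscr C$ because
$S(F_0)\ne S(G_0)$. Every slice $F_0(u)$ has trace zero. So if $F_0$ splits along $\nu$,
then $F_0(\nu)=0$ and $\nu=\pm e_3$. This excludes $\mathscr B$. It also excludes
$\mathscr D$, since $M$ neither splits along $e_3$ nor is a swap along $e_3$. Finally, $N$ is
invertible and is not a multiple of an orthogonal matrix, which excludes $\mathscr E$.
\end{proof}

The omission occurs in \cite[Section~9.1.6]{CI25}. The argument there uses that a
$\mathsf{BG}|\mathsf R$ matrix supported on no coordinate plane moves $G_0$ off the
coordinate planes. The matrix $N$ does not.

\section{Tractability}

\begin{lemma}\label{lem:propagate}
Write each $F\in\cG_{\ge3}$ as $\sum_s\alpha_{F,s}\,a_{F,s}\tp n$, with at most three terms.
Suppose that for all $F,F'\in\cG_{\ge3}$ and every product $W$ of members of $\cG_2$,
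including the empty product, the matrix $(\ip{a_{F,s}}{Wa_{F',t}})_{s,t}$ is monomial or has
rank at most $1$. Then $\Hol_3(\cG)$ is computable in polynomial time.
\end{lemma}

\begin{proof}
Components that are paths or cycles are evaluated by matrix multiplication. Elsewhere,
multiply out each maximal chain of binary signatures, and expand each vertex of degree at
least $3$ into its terms. The value becomes a sum over the choices of one term at each such
vertex. A chain that ends in a unary signature contributes a vertex weight. Every other
chain contributes an entry of one of the matrices in the statement.

A matrix of rank at most $1$ factors into two vertex weights, so its chain can be deleted.
The remaining matrices are monomial. In each remaining component, the choice at one vertex
therefore leaves at most one choice at every other vertex with a nonzero contribution.
So each component is a sum of at most three products.
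\end{proof}

\subsection{Classes $\mathscr A$ and $\mathscr B$}

Lemma~\ref{lem:propagate} holds vacuously for $\mathscr A$. For $\mathscr B$, take
$a_{F,s}=e_s$ and note that products of monomial matrices are monomial.

\subsection{Classes $\mathscr C$, $\mathscr E$ and $\mathscr X$}

Assume $\cG_{\ge3}\ne\emptyset$. Let $\Pi$ be the set of spans of the members of
$\cG_{\ge3}$, or of $\Gamma\cG_{\ge3}$ in class $\mathscr E$. These spans are coordinate
planes. Each has a cross that is fitted by all those members supported on it. The cross
comes from (c), except that on $P_{23}$ in class $\mathscr X$ it is $\{e_2,e_3\}$. We claim:
\begin{quote}
For $B\in\cG_2$ and $P\in\Pi$, either $B$ collapses $P$, or $BP\in\Pi$ and $B$ maps the cross
of $P$ to the cross of $BP$.
\end{quote}
In $\mathscr E$, the group $\Gamma$ permutes $\Gamma\cG_{\ge3}$, so the claim holds for
$B\in\mathcal R$ by uniqueness of the cross. Every other $B$, in all three classes, either
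collapses $P$ or maps $P$ onto itself. In the latter case $B|_P$ fits the cross by (c), or by
$\mathscr X$(b) when the class is $\mathscr X$ and $P=P_{23}$.

The claim passes to products $W$. Let $F,F'\in\cG_{\ge3}$ have spans $P,P'$, and decompose
them along their crosses. If $W$ collapses $P'$, or maps it to a coordinate plane other than
$P$, then the matrix in Lemma~\ref{lem:propagate} has rank at most $1$. Otherwise it is the
Gram matrix of the cross of $P$, up to permuting and scaling columns, so it is monomial.
The lemma applies.

\subsection{Class $\mathscr D$}

Consider a connected grid, and call an edge \emph{red} if it is assigned the value $3$.
In a nonzero term, the edges at a signature that splits along $e_3$ are all red or all not
red. At a swap, exactly one of the two edges is red. So there are at most two possible sets
of red edges, and propagation finds them. Once the red edges are fixed, each swap becomes a
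unary signature. What remains is a scalar times an instance of $\Hol_2(\cG|_{P_{12}})$, and
Theorem~\ref{thm:boolean} applies.

\section{Outline of Hardness}

\emph{From now on we assume that $\Hol_3(\cF)$ is not $\sharpP$-hard and that
$\cF_{\ge3}\ne\emptyset$.} We must place $\cF$ in one of the remaining five classes.
Section~\ref{sec:pair} introduces active planes and shows how two of them can meet.
Section~\ref{sec:single} attaches an active plane to every member of $\cF_{\ge3}$.
Section~\ref{sec:set} reads off the class from the arrangement of these planes.

We first specify the signatures that we may use. Let $A=\sum_j\lambda_j\pi_j$ be the
spectral decomposition of a real symmetric matrix, with the sum taken over its nonzero
eigenvalues. Its pseudo-inverse is $A^+=\sum_j\lambda_j^{-1}\pi_j$. A signature is
\emph{available} if it is obtained from $\cF$ and the real unary signatures by finitely many
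gadget constructions and pseudo-inversions of symmetric matrices.

\begin{lemma}\label{lem:available}
If $\mathcal H$ is a finite set of available signatures, then
$\Hol_3(\mathcal H)\le_T\Hol_3(\cF)$.
\end{lemma}

\begin{proof}
It suffices to simulate $A^+$ by $A$. Suppose $A^+$ occurs $m$ times in a grid. Let $h(k)$ be
the value when each occurrence is replaced by $\sum_j\lambda_j^k\pi_j$. Then
$h(k)=\sum_\mu c_\mu\mu^k$, where $\mu$ runs over the at most $(m+1)^2$ distinct products of
$m$ nonzero eigenvalues, and $c_\mu$ does not depend on $k$. For $k\ge1$ we obtain $h(k)$ from
chains of $k$ copies of $A$. Solving a Vandermonde system gives the $c_\mu$, and hence
$h(-1)$.
\end{proof}

A plane $P$ is \emph{available} if $\pi_P$ is. The range of an available matrix $B$ of rank
$2$ is an available plane, because its projection is $BB\tr(BB\tr)^+$. In particular, if $B$
and $P$ are available and $B$ does not collapse $P$, then $BP$, the range of $B\pi_P$, is
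available.

\section{A Pair of Planes}\label{sec:pair}

\begin{definition}
An available plane $P$ is \emph{active} if $H|_P$ is nondegenerate for some available
symmetric $H$ of arity at least $3$.
\end{definition}

\begin{lemma}\label{lem:cross}
An active plane $P$ has a unique cross that is fitted by every nondegenerate restriction
$H|_P$ of an available symmetric signature $H$.
\end{lemma}

\begin{proof}
The restrictions are available. A Boolean grid over them has the same value when read as a
grid on domain size $3$, with its unary signatures placed in $P$. By
Lemma~\ref{lem:available} and Theorem~\ref{thm:boolean}, the restrictions form a tractable
set. One of them is nondegenerate of arity at least $3$, so the cross exists and is unique.
\end{proof}

We call this \emph{the cross of $P$}. Lemma~\ref{lem:cross} is our only use of a hardness
theorem.

\begin{lemma}\label{lem:transport}
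Let $P$ be active, and let $B$ be an available matrix that does not collapse $P$.
\begin{enumerate}
\item The plane $BP$ is active, and $B$ maps the cross of $P$ to the cross of $BP$.
\item If $BP=P$ and $B$ has two distinct positive eigenvalues on $P$, then the cross of $P$
consists of the two eigenlines.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an available $H$ of arity $n\ge3$ with $H|_P=\alpha a\tp n+\beta b\tp n$ and
$\alpha\beta\ne0$, where $\{a,b\}$ is the cross of $P$. Then
$(B\pi_P)\tp nH=\alpha(Ba)\tp n+\beta(Bb)\tp n$ is available, nondegenerate, and supported on
the available plane $BP$. Uniqueness of this decomposition gives (1). In (2), $B$ permutes
the two lines of the cross, so $B^2$ fixes each of them. On $P$, the matrices $B^2$ and $B$
have the same two eigenlines.
\end{proof}

\begin{lemma}\label{lem:oblique}
If two active planes $P,Q$ are oblique, then the line $P\cap Q$ belongs to both crosses.
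In particular, both crosses are real.
\end{lemma}

\begin{proof}
Let $\theta$ be the angle between the planes. The available matrix $\pi_P\pi_Q$ acts on $P$
with eigenvalue $1$ on $P\cap Q$, and with eigenvalue $\cos^2\theta\in(0,1)$ on the
perpendicular line. Apply Lemma~\ref{lem:transport}(2), and argue likewise for $Q$.
\end{proof}

\begin{lemma}\label{lem:ranktwo}
Let $B\in\cF_2$ have rank $2$ and range $R$. Either $R$ is orthogonal to every active plane,
or $R$ is active and $B$ fits its cross.
\end{lemma}

\begin{proof}
The kernel of $B$ is the normal line of $R$. If an active plane $P$ is not orthogonal to $R$,
then $P$ does not contain this line, so $BP=R$. Apply Lemmas~\ref{lem:transport}(1)
and~\ref{lem:cross}.
\end{proof}

\section{A Single Signature Dichotomy}\label{sec:single}

\subsection{Slices}

The first lemma is a form of Hesse's theorem~\cite{GN} in at most three variables.

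\begin{lemma}\label{lem:hesse}
Let $F$ be a nonzero symmetric signature of arity $n\ge2$. There are
$u_1,\dots,u_{n-2}\in S(F)$ such that the matrix $F(u_1,\dots,u_{n-2})$ has range $S(F)$.
\end{lemma}

\begin{proof}
Put $S=S(F)$. It suffices to find, for $n\ge3$, some $u\in S$ with $S(F(u))=S$, and then to
repeat. So we need $u\in S$ for which the map $L_u:v\mapsto F(u,v)$ is injective on $S$.
Suppose there is none. Call $u\in S$ \emph{good} if $F(u,u)\ne0$ and $L_u$ has the largest
possible rank. All $u$ outside a proper algebraic subset of $S$ are good.

Take a good $u$ and a nonzero $v\in S$ with $F(u,v)=0$. The vectors $u,v$ are independent,
since $F(u,u)\ne0$. For every $w\in S$, the tensor $L_wv$ lies in the image of $L_u$.
Otherwise, since $L_{u+tw}v=tL_wv$, the map $L_{u+tw}$ would have larger rank than $L_u$ for
all but finitely many $t$. Thus $F(w,v)=F(u,x)$ for some $x$. Attaching $v$ gives
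$F(w,v,v)=F(u,v,x)=0$. As $w$ was arbitrary, $F(v,v)=0$.

So the nonzero signature $F(v)$ is annihilated by both $u$ and $v$. Therefore $S=V$, and
$F(v)=c\,m\tp{(n-1)}$ with $c\ne0$ and $m$ a nonzero vector orthogonal to $u$ and $v$.

Repeat this with a good $u'$ that is not orthogonal to $m$, obtaining $v',c',m'$. Since
$m'\perp u'$, the vectors $m,m'$ are independent. Hence so are $F(v),F(v')$, and so are
$v,v'$. In the identity
\[
c\ip m{v'}\,m\tp{(n-2)}=F(v,v')=c'\ip{m'}v\,m'^{\otimes(n-2)}
\]
both coefficients must then vanish. Now the plane spanned by $m,m'$ is the orthogonal
complement of a space containing $v,v'$, or lies in it. This is impossible in dimension $3$.
\end{proof}

\begin{lemma}\label{lem:split}
If $F\in\cF_{\ge3}$ splits along $\nu$ and $F|_{\nu^\perp}$ is nondegenerate, then
$\nu^\perp$ is active.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:hesse} to $F|_{\nu^\perp}$. The vectors $u_j$ lie in $\nu^\perp$, and
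there is at least one of them, so they annihilate $\nu\tp n$. Thus $F(u_1,\dots,u_{n-2})$ is
an available matrix with range $\nu^\perp$.
\end{proof}

\subsection{Solid Signatures}

A \emph{pencil} is an infinite set of available planes that share a line.

\begin{lemma}\label{lem:pencil}
Let $F\in\cF_{\ge3}$ be solid. If there is a pencil through a unit vector $e$, then $F$ splits
along $e$, and some two active planes are oblique.
\end{lemma}

\begin{proof}
A symmetric signature that restricts to zero on infinitely many planes is zero, because the
associated polynomial has infinitely many linear factors. Let $n$ be the arity of $F$. Let
$h$ be the vector obtained by attaching $n-1$ copies of $e$ to $F$, and put $\lambda=\ip he$.

Suppose that $e\in P$ and that $F|_P=c\,w\tp n$ is degenerate. Then
$\lambda=c\ip we^n$ and $h|_P=c\ip we^{n-1}w$. If $\lambda=0$, then $F(e)$ restricts to zero
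on $P$. If $\lambda\ne0$, then $\lambda^{n-1}F-h\tp n$ does. In each case that signature is
nonzero, since $F$ is solid. So $F|_P$ is degenerate for only finitely many planes $P\ni e$.

The remaining planes $P$ of the pencil are active, and each is oblique to all but at most one
of the others. By Lemma~\ref{lem:oblique}, the cross of each is $\{e,p\}$ with $p\perp e$, so
$F|_P=\lambda e\tp n+\beta p\tp n$. Hence $F(e)-\lambda e\tp{(n-1)}$ restricts to zero on
infinitely many planes, and is zero.
\end{proof}

\begin{lemma}\label{lem:nopencil}
Let $F\in\cF_{\ge3}$ be solid. Then an available plane exists. If there is no pencil, then
$F$ splits along the normal of every available plane.
\end{lemma}

\begin{proof}
Let $n$ be the arity of $F$. By Lemma~\ref{lem:hesse}, some slice $A=F(u_1,\dots,u_{n-2})$ is
an invertible matrix. The ternary slice $H=F(u_1,\dots,u_{n-3})$ is then solid. The real
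cubic form $\det H(x)$ has a nontrivial zero in every plane, so it has two independent zeros
$x,y$. The matrices $H(x)$ and $H(y)$ are symmetric, singular and linearly independent.
Either one of them has rank $2$, or both have rank $1$ and their sum $H(x+y)$ has rank $2$.
This gives an available plane.

Now suppose there is no pencil, and let $\nu$ be a unit normal of an available plane. For
every invertible available symmetric matrix $B$,
\begin{equation}\label{eq:move}
(B\nu)^\perp=B^{-1}(\nu^\perp)\quad\text{is an available plane.}
\end{equation}

We claim that $F(\nu)$ is degenerate. If not, Lemma~\ref{lem:hesse} shows that some
$2\times2$ minor of $F(\nu,u_1,\dots,u_{n-3})$ is a nonzero polynomial in the $u_j$. So is
$\det F(u_1,\dots,u_{n-2})$. Choose the $u_j$ so that neither polynomial vanishes, and put
$u=u_{n-2}$. Then $H(u)$ is invertible and $H(\nu)$ has rank at least $2$. The vector
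$H(\nu)u=H(u)\nu$ is nonzero, so we can choose $w$ with $H(\nu)w$ independent of it. For all
but finitely many $t$, the matrix $H(u+tw)$ is invertible. By \eqref{eq:move}, the planes
with normals
\[
H(u+tw)\nu=H(\nu)u+tH(\nu)w
\]
are then available. They are distinct and share a line, so they form a pencil. This proves
the claim.

Write $F(\nu)=c\,m\tp{(n-1)}$ with $m$ a unit vector. Here $c\ne0$, since $F$ is solid. We have
$A\nu\parallel m$, so $m^\perp$ is available by \eqref{eq:move}. The claim applies to $m$ as
well, and gives $F(m)=c'k\tp{(n-1)}$. Now
\[
c\,m\tp{(n-2)}=F(\nu,m)=c'\ip k\nu\,k\tp{(n-2)},
\]
so $k\parallel m$. Thus $F(m)$ and $F(\nu)$ are proportional. As $F$ is solid, $m=\pm\nu$, and
$F$ splits along $\nu$.
\end{proof}

\begin{theorem}\label{thm:single}
For each $F\in\cF_{\ge3}$, of arity $n$, there is an active plane with unit normal $\nu$ and
cross $\{a,b\}$ such that
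\[
F=\alpha a\tp n+\beta b\tp n+\lambda\nu\tp n,\qquad\alpha\beta\ne0.
\]
\end{theorem}

\begin{proof}
If $S(F)$ is a plane, let $\nu$ be its normal. If $F$ is solid, Lemmas~\ref{lem:pencil}
and~\ref{lem:nopencil} give a vector $\nu$ along which $F$ splits. In both cases $F$ splits
along $\nu$ and $F|_{\nu^\perp}$ is nondegenerate. Apply Lemmas~\ref{lem:split}
and~\ref{lem:cross}.
\end{proof}

A single signature of this form is in class $\mathscr D$. So Theorem~\ref{thm:single} contains
the real ternary dichotomy of~\cite{CLX13,LFC} and its extension to all arities
in~\cite{CI25}.

\section{Set of Signatures}\label{sec:set}

Members of $\cF_2$ are nondegenerate, so each has rank $2$ or is invertible. The following
criterion will be used twice.

\begin{lemma}\label{lem:classD}
Suppose a unit vector $e$ has the following properties.
\begin{enumerate}
\item Every active plane is $e^\perp$ or has $e$ in its cross.
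\item At least two active planes contain $e$.
\item Every invertible member of $\cF_2$ splits along $e$.
\end{enumerate}
Then $\cF$ is in class $\mathscr D$, in an orthonormal basis with $e_3=e$.
\end{lemma}

\begin{proof}
By (1) and Theorem~\ref{thm:single}, every member of $\cF_{\ge3}$ splits along $e$. If one of
them is nondegenerate on $e^\perp$, then $e^\perp$ is active by Lemma~\ref{lem:split}. So
$\cF|_{e^\perp}$ is tractable, either by Lemma~\ref{lem:cross} or because its nondegenerate
members are all binary.

Let $B\in\cF_2$ have rank $2$ and range $R$. If $R=e^\perp$, then $Be=0$ and $B$ splits
along $e$. Otherwise $R$ is not orthogonal to both planes in (2), since their normals span
$e^\perp$. By Lemma~\ref{lem:ranktwo} and (1), $B$ fits a cross $\{e,r\}$. It either fixes
both lines and splits along $e$, or exchanges them and is a swap along $e$.
\end{proof}

\subsection{Proof of the Main Theorem}

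By Theorem~\ref{thm:single} there is at least one active plane. We distinguish three cases.

\subsubsection{Two Oblique Active Planes}

Let $P,Q$ be oblique active planes, and let $e$ be a unit vector in $P\cap Q$. By
Lemma~\ref{lem:oblique}, their crosses are $\{e,p\}$ and $\{e,q\}$ with $p,q\perp e$. Let
$p',q'$ be the normals of $P,Q$. Then $p,p',q,q'$ span four distinct lines in $e^\perp$. We
verify the hypotheses of Lemma~\ref{lem:classD}, of which (2) is clear.

For (1), let $R$ be active. If $e\in R$, then $R$ is oblique to $P$ or to $Q$, so $e$ is in
its cross. Suppose $e\notin R$. Either $R$ is orthogonal to $P$ and contains $p'$, or $R$ is
oblique to $P$ and contains $p$ by Lemma~\ref{lem:oblique}. Likewise $R$ contains $q'$ or
$q$. Hence $R=e^\perp$.

For (3), let $B\in\cF_2$ be invertible. Then $BP$ and $BQ$ are distinct active planes, with
crosses $\{Be,Bp\}$ and $\{Be,Bq\}$. If both contain $e$, then $Be\parallel e$, as required.
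Otherwise, by (1), we may assume that $BP=e^\perp$ and that $e$ is in the cross of $BQ$.
Since $Be\perp e$, this forces $Bq\parallel e$. Since $B$ is symmetric, $BP=e^\perp$ also
gives $Be\perp P$, so $Be\parallel p'$. Now $Bp$ is orthogonal to three vectors:
\begin{itemize}
\item to $e$, because $Bp\in BP$;
\item to $q$, because $\ip{Bp}q=\ip p{Bq}=0$;
\item to $p'$, because $\{Be,Bp\}$ is a real cross.
\end{itemize}
These vectors span $V$, so $Bp=0$, a contradiction. Thus $\cF$ is in class $\mathscr D$.

\medskip
In the other two cases the active planes are pairwise orthogonal. Choose an orthonormal basis
in which they are coordinate planes. Call an active plane \emph{straight} if its cross
consists of coordinate axes, and \emph{tilted} otherwise. We shall use the following fact.
\begin{quote}
$(\ast)$\quad If some $F\in\cF_{\ge3}$ is solid and there are two available planes, then all
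three coordinate planes are active and straight.
\end{quote}
Indeed, there is no pencil, by Lemma~\ref{lem:pencil}. So by Lemma~\ref{lem:nopencil}, $F$
splits along two independent unit vectors $\nu,\nu'$, with coefficients
$\lambda,\lambda'\ne0$. The identity
$\lambda\ip\nu{\nu'}\nu\tp{(n-2)}=F(\nu,\nu')=\lambda'\ip\nu{\nu'}\nu'^{\otimes(n-2)}$
gives $\nu\perp\nu'$. Hence $F$ is diagonal, with three nonzero coefficients, in an
orthonormal basis extending $\nu,\nu'$. By Lemma~\ref{lem:split}, the three planes spanned by
pairs of these basis vectors are active, and the pairs are their crosses. These must be our
coordinate planes, which proves $(\ast)$.

\subsubsection{Exactly One Active Plane}

Let the active plane be $P_{12}$. The set $\cF|_{P_{12}}$ is tractable by
Lemma~\ref{lem:cross}. Every member of $\cF_{\ge3}$ splits along $e_3$ by
Theorem~\ref{thm:single}. By Lemma~\ref{lem:transport}, each $B\in\cF_2$ either collapses
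$P_{12}$, or maps it onto itself and so splits along $e_3$.

If no member of $\cF_{\ge3}$ is solid, then all of them are supported on $P_{12}$, and $\cF$ is
in class $\mathscr C$. Otherwise $P_{12}$ is the only available plane, by $(\ast)$. Then every
member of $\cF_2$ of rank $2$ has range $P_{12}$, and no invertible one collapses $P_{12}$. So
all members of $\cF_2$ split along $e_3$, and $\cF$ is in class $\mathscr D$.

\subsubsection{Two or Three Orthogonal Active Planes}

We first describe a member $B$ of $\cF_2$.
\begin{itemize}
\item If $B$ has rank $2$, its range is active or is orthogonal to two coordinate planes, by
Lemma~\ref{lem:ranktwo}. So $B$ is supported on a coordinate plane. If that plane is straight,
$B$ is monomial.
\item If $B$ is invertible, it permutes the active planes. It sends $\nu^\perp$ to
$(B^{-1}\nu)^\perp$, so it also permutes their normals. These are two or three coordinate
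axes, and by symmetry $B$ preserves the remaining axis if there is one. So $B$ is monomial.
By Lemma~\ref{lem:transport}, it maps straight planes to straight planes.
\end{itemize}
The class now depends on the number of straight planes.

\paragraph{Three straight planes.}
The members of $\cF_{\ge3}$ are diagonal by Theorem~\ref{thm:single}, and the members of
$\cF_2$ are monomial. This is class $\mathscr B$.

\paragraph{Exactly two straight planes.}
Every invertible member of $\cF_2$ preserves their common axis. Lemma~\ref{lem:classD},
applied to this axis, gives class $\mathscr D$.

\medskip\noindent
With at most one straight plane, $(\ast)$ shows that no member of $\cF_{\ge3}$ is solid. Each
is therefore supported on an active plane. Two possibilities remain.

\paragraph{At least two tilted planes.}
Let $B\in\cF_2$ be invertible. Then $B^2$ is diagonal with positive entries. By
Lemma~\ref{lem:transport}(2), it is scalar on each tilted plane. Two tilted planes share an
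axis and span $V$, so $B^2$ is scalar. Thus $B$ is a multiple of a signed permutation matrix,
which proves $\mathscr E$(a).

All members of $\Gamma$ and $\Gamma\cF$ are available. Let $P$ be a coordinate plane. If $P$
is not active, the members of $\Gamma\cF_{\ge3}$ are supported on other coordinate planes, so
their restrictions to $P$ are degenerate. Then (b) and (c) hold for $P$. If $P$ is active,
Lemma~\ref{lem:cross} gives (c). It also gives (b), because for $g\in\Gamma$ either $gP\ne P$
and $g|_P$ is degenerate, or $gP=P$ and $g|_P$ fits the cross by Lemma~\ref{lem:transport}.
This is class $\mathscr E$.

\paragraph{One tilted plane and one straight plane.}
Let these be $P_{12}$ and $P_{23}$, respectively. Theorem~\ref{thm:single} gives
$\mathscr X$(a). An invertible member of $\cF_2$ is monomial and preserves both planes, so it
is diagonal. With the description of the members of rank $2$, this gives $\mathscr X$(b).
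Lemma~\ref{lem:cross} gives $\mathscr X$(c).

\medskip\noindent
The cases are exhaustive, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
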